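\documentclass[12pt, a4paper, leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{\boldsymbol{w}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\qx}{{q(\cdot)}}
\newcommand{\sx}{{s(\cdot)}}
\newcommand{\Nz}{{\mathbb{N}_0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Zn}{{\mathbb{Z}^n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\jb}[1]{\langle #1\rangle}
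\newcommand{\PPlog}{\mathcal{P}^{\log}(\Rn)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[From constant to variable exponents]{On the passage from constant to variable exponents in $2$-microlocal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Riesz--Thorin theorem in which the interpolation parameter is a function of the point. It shows that a pseudolocal operator which is bounded between finitely many pairs of Besov or Triebel--Lizorkin spaces with constant exponents is bounded between all the spaces whose $\log$-H\"older exponents take values in the closed convex hull of the given ones. Pseudolocality is also necessary for the quantitative form of this conclusion. As applications we find the critical smoothness in H\"ormander's multiplier theorem for each of the spaces $B^{\sx}_{\px,\qx}$ and $F^{\sx}_{\px,\qx}$, and the exact loss of derivatives for pseudo-differential operators of type $(\rho,\rho)$.
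\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Triebel--Lizorkin spaces with three variable indices were defined by Diening, H\"ast\"o and Roudenko \cite{DHR09}, and their Besov counterparts by Almeida and H\"ast\"o \cite{AH10}. Kempka \cite{Kem09} and Kempka and Vyb\'{\i}ral \cite{KV12} replaced the smoothness index by a sequence of $2$-microlocal weights. For the resulting scales $B^{\w}_{\px,\qx}$ and $F^{\w}_{\px,\qx}$, Almeida and Caetano \cite{AC16} settled the independence of the admissible system and obtained lifting, embedding and Fourier multiplier theorems.

This theory has mostly grown by taking the classical theorems one at a time and finding new proofs for them, see also \cite{AC16b,GKV18,Noi14}. Sharpness is often lost on the way. For instance, H\"ormander's multiplier theorem holds on $F^s_{p,q}$ with any number of derivatives above $\frac{n}{\min\{1,p,q\}}-\frac n2$, while its version in \cite{AC16} asks for more than $\alpha+\frac{n}{\min\{p^-,q^-\}}+\frac n2$, where $\alpha$ measures the oscillation of the weights.

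One would prefer to deduce the variable exponent theorems from the classical ones. In Lebesgue spaces the usual substitute for such a principle is extrapolation \cite{CFMP06,CW17}. It starts from weighted estimates, which may need stronger hypotheses than the unweighted ones. It also rests on the maximal operator, which is in general unbounded on the mixed sequence spaces with variable $q$ (\cite{AH10,DHR09}). Interpolation is available too (\cite[Section~7.1]{DHHR11}, \cite{Dri16}), but with a constant parameter, so that constant exponents only produce constant exponents.

Here we show that the parameter can be allowed to depend on the point. The condition which makes this possible is pseudolocality: away from the support of $f$, the image $Tf$ must lie in all the target spaces, with bounds growing at most like a negative power of the distance. After fixing the notation (Section~\ref{sec:prelim}), we prove this in Section~\ref{sec:interp} for sublinear operators between general function lattices (Theorem~\ref{thm:lattice}). Section~\ref{sec:transf} contains the main result, Theorem~\ref{thm:main}, which is a necessary and sufficient condition for the $B$ and $F$ scales. It has no loss in the parameters, so endpoint results are transferred as well (Corollary~\ref{cor:polytope}).

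The last two sections give applications. In Section~\ref{sec:mult} we compute the critical smoothness in H\"ormander's theorem for every space $B^{\sx}_{\px,\qx}$ and $F^{\sx}_{\px,\qx}$ with globally $\log$-H\"older exponents (Theorem~\ref{thm:mult}). It depends on the values of the exponents at pairs of points, and it can exceed the critical smoothness of all the spaces obtained by freezing the exponents. In Section~\ref{sec:pdo} we treat pseudo-differential operators of type $(\rho,\rho)$. For them the classical condition, imposed at each point, is necessary and sufficient (Theorem~\ref{thm:pdo}).

\section{Preliminaries}\label{sec:prelim}

We write $\Nz=\N\cup\{0\}$, $t_+=\max\{t,0\}$ and $\jb{x}=(1+|x|^2)^{1/2}$, and $e_1,e_2,\dots$ are the coordinate vectors. The symbols $\lesssim$ and $\approx$ indicate inequalities up to constants. The Schwartz class $\cS$ on $\Rn$ carries the norms $\|\phi\|_{(M)}=\sup_x\jb{x}^M\sum_{|\beta|\le M}|D^\beta\phi(x)|$, and $\cS'$ is its dual. We put $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, call $\supp\hat f$ the spectrum of $f$, and write $T_mf=(m\hat f)^\vee$.

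\subsection{Variable exponents}

The chordal metric on $\Rn$ is
\[
\sigma(x,y):=\frac{|x-y|}{\jb{x}\jb{y}}\le\min\Big\{1,\ |x-y|,\ \frac1{\jb{x}}+\frac1{\jb{y}}\Big\}.
\]
In particular,
\begin{equation}\label{onebounded}
\sigma(D,E)\ge\delta\quad\Longrightarrow\quad D\subset B(0,2/\delta)\ \text{ or }\ E\subset B(0,2/\delta).
\end{equation}
For a function $g$ with values in $\R^d$, normed by $|\cdot|_1$, let
\begin{equation}\label{logconst}
[g]:=\sup_{x\ne y}|g(x)-g(y)|_1\,\log\frac{e}{\sigma(x,y)}.
\end{equation}
We write $g\in C^{\log}$ if $[g]<\infty$. This is the usual global $\log$-H\"older condition, that is, the local one together with the decay condition at infinity (\cite[Section~4.1]{DHHR11}). The class $\PPlog$ consists of all $p:\Rn\to(0,\infty]$ with $1/p\in C^{\log}$, and $p^-$, $p^+$ denote the infimum and the supremum of $p$. The space $L_\px$ has the quasi-norm $\inf\{t>0:\varrho_\px(f/t)\le1\}$, where $\varrho_\px(f)=\int|f(x)|^{p(x)}dx$ and $t^\infty$ means $0$ for $t\le1$ and $\infty$ for $t>1$.

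\subsection{$2$-microlocal spaces}

The quasi-norm of $g=(g_j)_{j\in\Nz}$ in $L_\px(\ell_\qx)$ is the $L_\px$ quasi-norm of $x\mapsto\|(g_j(x))_j\,|\ell_{q(x)}\|$. That of $\ell_\qx(L_\px)$ is $\inf\{t>0:\varrho(g/t)\le1\}$, where
\begin{equation}\label{Bmod}
\varrho(g):=\sum_j\inf\big\{\mu>0:\ \varrho_\px\big(g_j/\mu^{1/\qx}\big)\le1\big\}.
\end{equation}
A sequence $\w=(w_j)_j$ of positive measurable functions is an \emph{admissible weight sequence} if, for some $\alpha\ge0$,
\[
w_j(x)\lesssim w_j(y)(1+2^j|x-y|)^\alpha\quad\text{and}\quad w_{j+1}(x)\approx w_j(x).
\]
An \emph{admissible system} consists of $\varphi_0\in\cS$ and $\varphi_j=2^{jn}\varphi(2^j\cdot)$, $j\in\N$, with $\varphi\in\cS$. Here $\hat\varphi_0$ is supported in $\{|\xi|\le2\}$ and has no zeros in $\{|\xi|\le\frac53\}$, while $\hat\varphi$ is supported in $\{\frac12\le|\xi|\le2\}$ and has no zeros in $\{\frac35\le|\xi|\le\frac53\}$. We set $\cL f:=(\varphi_j*f)_j$.

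Let $p,q\in\PPlog$, and let $A=A^{\w}_{\px,\qx}$ stand for $B^{\w}_{\px,\qx}$ or $F^{\w}_{\px,\qx}$. \emph{In the $F$ case we always assume $p^+,q^+<\infty$.} The \emph{lattice of $A$} is the space $X$ of functions on $\Nz\times\Rn$ given by
\[
\|g\,|X\|:=\|(w_jg_j)_j\,|\ell_\qx(L_\px)\|\quad\text{or}\quad\|g\,|X\|:=\|(w_jg_j)_j\,|L_\px(\ell_\qx)\|,
\]
respectively, and $A$ consists of all $f\in\cS'$ with $\|f\,|A\|:=\|\cL f\,|X\|<\infty$. For $w_j=2^{j\sx}$, $s\in C^{\log}$, we write $A^{\sx}_{\px,\qx}$. It is proved in \cite{AC16} that $A$ does not depend on the admissible system and that $\cS\hookrightarrow A\hookrightarrow\cS'$. Hence, for $M$ large,
\begin{equation}\label{embed}
\|\phi\,|A\|\lesssim\|\phi\|_{(M)},\qquad|\langle f,\phi\rangle|\lesssim\|f\,|A\|\,\|\phi\|_{(M)},\qquad\phi\in\cS,\ f\in A.
\end{equation}

\subsection{The $\varphi$-transform}\label{sec:phi}

For $j\in\Nz$ and $\nu\in\Zn$ let $x_{j\nu}=2^{-j}\nu$, let $\chi_{j\nu}$ be the characteristic function of $x_{j\nu}+[0,2^{-j})^n$, and put
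\[
\tau_j(x):=2^j\jb{x},\qquad\eta_{j,R}(x):=2^{jn}(1+2^j|x|)^{-R}.
\]
There is a system $\{\psi_j\}$, with the same dilation structure and spectral supports as $\{\varphi_j\}$, such that $\cR\cC$ is the identity on $\cS'$, where
\[
\cC f:=\big(\varphi_j*f(x_{j\nu})\big)_{j,\nu},\qquad\cR\lambda:=\sum_{j,\nu}\lambda_{j\nu}2^{-jn}\psi_j(\cdot-x_{j\nu})
\]
(\cite[Section~12]{FJ90}). The series converges in $\cS'$ whenever $|\lambda_{j\nu}|\lesssim\tau_j(x_{j\nu})^M$ for some $M$. We also need the standard inequality
\begin{equation}\label{rtrick}
|\varphi_j*f|^r\lesssim\eta_{j,R}*|\varphi_j*f|^r,\qquad r>0,\ R>n,\ f\in\cS'
\end{equation}
(see \cite[Appendix]{DHR09}).

Suppose now that $p,q$ are constant and $0<r<\min\{1,p,q\}$. For $R$ large, the Hardy--Littlewood and Fefferman--Stein maximal inequalities give
\begin{equation}\label{etabound}
\big\|\big((\eta_{j,R}*|g_j|^r)^{1/r}\big)_j\,|X\big\|\lesssim\|g\,|X\|.
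\end{equation}
The \emph{sequence space of $A$} is defined by $\|\lambda\,|\fa\|:=\|(\lambda_j)_j\,|X\|$, where $\lambda_j=\sum_\nu\lambda_{j\nu}\chi_{j\nu}$. Since $|\varphi_j*\cR\lambda|^r\lesssim\sum_{|l-j|\le1}\eta_{l,R}*|\lambda_l|^r$, the map $\cR:\fa\to A$ is bounded. The weights $w_j$ lie between constant multiples of two fixed powers of $\tau_j$. So, for $M$ large, $(\tau_j^{-M})_j\in X$, $(\tau_j(x_{j\nu})^{-M})_{j,\nu}\in\fa$, and
\begin{equation}\label{crude}
|\lambda_{j\nu}|\lesssim\tau_j(x_{j\nu})^M\|\lambda\,|\fa\|,\qquad\int|g_j|^r\tau_j^{-M}dx\lesssim\|g\,|X\|^r.
\end{equation}

\begin{lemma}\label{lem:tails}
Given $M,R\in\N$ there is $N$ such that the following holds for $0<\delta\le1$.
\begin{enumerate}
\item[(i)] If $|\langle h,\phi\rangle|\le\|\phi\|_{(M)}$ for all $\phi\in\cS$ and $\sigma(x,\supp h)\ge\delta$, then $|\varphi_j*h(x)|\lesssim\delta^{-N}\tau_j(x)^{-R}$.
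\item[(ii)] If $|\lambda_{j\nu}|\le\tau_j(x_{j\nu})^M\chi_D(x_{j\nu})$, then $\cR\lambda=f'+f''$, where $\sigma(\cdot,D)\le\delta$ on $\supp f'$, $f''\in\cS$ and $\|f''\|_{(R)}\lesssim\delta^{-N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,\frac12)$ and put
\begin{equation}\label{cutoff}
\zeta_x(y):=\zeta\Big(\frac{y-x}{\delta\jb{x}}\Big).
\end{equation}
On $\supp\zeta_x$ we have $\sigma(x,y)<\delta$. On $\supp(1-\zeta_x)$ we have $2^j|y-x|\ge\delta\tau_j(x)/2$. Moreover $\jb{y}\le\jb{x}(1+2^j|y-x|)$. By Leibniz' rule, for $\phi\in\cS$ and any $M',R'$ there is thus $N$ with
\[
\big\|(1-\zeta_x)\,\phi(2^j(\cdot-x))\big\|_{(M')}\lesssim\delta^{-N}\tau_j(x)^{-R'}.
\]
This gives (i), because $\varphi_j*h(x)=\langle h,(1-\zeta_x)\varphi_j(x-\cdot)\rangle$. It gives (ii) with $f''=\sum\lambda_{j\nu}2^{-jn}(1-\zeta_{x_{j\nu}})\psi_j(\cdot-x_{j\nu})$.
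\end{proof}

\section{Interpolation with a variable parameter}\label{sec:interp}

In this section $(Z,\sigma)$ is any metric space of diameter at most $1$, and $[\,\cdot\,]$ is defined by \eqref{logconst}. Let $\Omega$ and $\widetilde\Omega$ be $\sigma$-finite measure spaces, each with a measurable map into $Z$. Through these maps we regard Borel functions on $Z$ as functions on $\Omega$ and on $\widetilde\Omega$. In the applications $Z=\Rn$, and the maps are $x\mapsto x$, $(j,x)\mapsto x$ and $(j,\nu)\mapsto x_{j\nu}$.

By a \emph{lattice} we mean a quasi-normed space $X$ of a.e.\ finite measurable functions such that $|f|\le|g|$ and $g\in X$ imply $f\in X$ and $\|f\,|X\|\le\|g\,|X\|$. Fix $0<r\le1$, lattices $X_1,\dots,X_d$ on $\Omega$ and lattices $Y_1,\dots,Y_d$ on $\widetilde\Omega$. We assume that each $Y_i$ contains a strictly positive function, has the Fatou property, and is $r$-convex:
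\[
\Big\|\Big(\sum_l|g_l|^r\Big)^{1/r}\,|Y_i\Big\|^r\le\sum_l\|g_l\,|Y_i\|^r.
\]
The constant exponent spaces $L_p$, $X$ and $\fa$ have these properties when $r$ is small.

Let $\Delta:=\{t\in[0,1]^d:\sum_it_i=1\}$. For continuous $\theta:Z\to\Delta$ we define a Calder\'on product with variable parameter by
\[
\|f\,|X_\theta\|:=\inf\Big\{\max_i\|f_i\,|X_i\|:\ f_i\ge0,\ |f|\le\prod_{i=1}^df_i^{\theta_i(\cdot)}\Big\},
\]
with $0^0=1$. We define $Y_\theta$ in the same way. Note that $\bigcap_iX_i\hookrightarrow X_\theta\hookrightarrow\sum_iX_i$.

\begin{definition}\label{def:pl-lattice}
A map $T$ from $\sum_iX_i$ to the measurable functions on $\widetilde\Omega$ is \emph{$r$-sublinear} if $|T(tf)|=|t||Tf|$ for scalars $t$ and $|T(f+g)|^r\le|Tf|^r+|Tg|^r$. It is \emph{pseudolocal} if there are $c,N>0$ such that
\[
\|\chi_E\,T(\chi_Df)\,|Y_k\|\le c\,\delta^{-N}\|f\,|X_i\|
\]
for all $i,k$, all $f\in X_i$, all $0<\delta\le1$ and all closed $D,E\subset Z$ with $\sigma(D,E)\ge\delta$.
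\end{definition}

\begin{theorem}\label{thm:lattice}
For an $r$-sublinear operator $T$ the following are equivalent.
\begin{enumerate}
\item[(i)] $T:X_i\to Y_i$ is bounded for $i=1,\dots,d$, and $T$ is pseudolocal.
\item[(ii)] There is $c>0$ such that, for all $\theta:Z\to\Delta$ with $[\theta]<\infty$ and all $f\in X_\theta$,
\[
\|Tf\,|Y_\theta\|\le c\,e^{c[\theta]}\,\|f\,|X_\theta\|.
\]
\end{enumerate}
The constant in {\rm(ii)} depends only on $d$, $r$ and the constants in {\rm(i)}.
\end{theorem}

\begin{proof}
In Steps 1--4 we assume (i). Let $|f|\le\prod_if_i^{\theta_i}$ with $\|f_i\,|X_i\|\le1$, and put $K:=1+3N[\theta]$. We shall construct functions $G_i$ such that
\begin{equation}\label{goal}
\|G_i\,|Y_i\|\lesssim1\qquad\text{and}\qquad|Tf|\lesssim2^K\prod_iG_i^{\theta_i},
\end{equation}
with constants independent of $\theta$. This gives (ii).

\emph{Step 1}: Level sets. On $\{f\ne0\}$ define $u=(u_1,\dots,u_d)$ by
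\[
u_i:=\big\lfloor\log_2(|f|/f_i)\big\rfloor\in\Z\cup\{+\infty\}.
\]
Sets described in terms of $u$ are understood as subsets of $\{f\neq0\}$, and inequalities between vectors are meant componentwise. We have $|f|\le2^{u_i+1}f_i$ where $u_i$ is finite. With $0\cdot\infty=0$ we also have
\begin{equation}\label{thetau}
\theta\cdot u\le0,\qquad\text{hence}\qquad\min_iu_i\le0.
\end{equation}
Suppose that a set $S$ is divided into countably many measurable pieces $S_l$ and that, for each $L\in\N$, only finitely many of them meet $\{\min_iu_i\ge-L\}$. Then
\begin{equation}\label{countable}
|T(f\chi_S)|^r\le\sum_l|T(f\chi_{S_l})|^r\quad\text{a.e.}
\end{equation}
Indeed, after removing these finitely many pieces, what is left of $f\chi_S$ is a sum of $d$ functions $t_{L,i}$ with $|t_{L,i}|\le2^{-L}f_i$. As $\sum_L\|Tt_{L,i}\,|Y_i\|^r<\infty$, we have $Tt_{L,i}\to0$ a.e.\ when $L\to\infty$.

\emph{Step 2}: We use the boundedness of $T:X_i\to Y_i$. For a non-empty $I\subset\{1,\dots,d\}$, $k\in\Z^I$ and $i\in I$, let
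\[
f_{I,k}:=f\chi_{\{u_l=k_l\text{ for all }l\in I\}},\qquad G_{I,i}:=\sup_{k\in\Z^I}2^{-k_i}|Tf_{I,k}|.
\]
We claim that $\|G_{I,i}\,|Y_i\|\lesssim1$. By the Fatou property we may restrict $k$ to a finite set. For signs $\epsilon=(\epsilon_k)_k$ let $h_\epsilon:=\sum_k\epsilon_k2^{-k_i}f_{I,k}$. The terms have disjoint supports, so $|h_\epsilon|\le2f_i$. If $\epsilon'$ differs from $\epsilon$ only at $k$, then $h_\epsilon-h_{\epsilon'}=\pm2^{1-k_i}f_{I,k}$. Applying $T$ and averaging over $\epsilon$, we get
\[
G_{I,i}^r\le2^{1-r}\,\mathbb{E}\,|Th_\epsilon|^r.
\]
The claim now follows from $r$-convexity.

\emph{Step 3}: We use pseudolocality. For $b\in\Nz$ and $m\in\Z^d$ let
\[
g_{b,m}:=f\chi_{\{\min_iu_i=-b,\ u\ge m\}},\qquad D_m:=\{\theta\cdot m\le0\},\qquad E_m:=\{\theta\cdot m\ge K\}.
\]
By \eqref{thetau}, $g_{b,m}$ is a sum of $d$ functions vanishing outside $D_m$, the $i$-th of which is bounded by $2^{1-b}f_i$. Let $a\in\Nz$ and $m\in[-b,a]^d$. For $x\in D_m$ and $y\in E_m$,
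\[
K\le(\theta(y)-\theta(x))\cdot m\le\frac{(a+b)[\theta]}{\log(e/\sigma(x,y))}.
\]
Thus $\sigma(D_m,E_m)\ge\delta:=e^{-(a+b)[\theta]/K}$, and $\delta^{-N}\le e^{(a+b)/3}\le2^{(a+b)/2}$ by the choice of $K$. It follows that $\|\chi_{E_m}Tg_{b,m}\,|Y_i\|\lesssim2^{(a-b)/2}$ for \emph{every} $i$. Consequently the function
\[
H:=\Big(\sum_{a,b\in\Nz}\ \sum_{m\in\Z^d\cap[-b,a]^d}2^{-ar}\chi_{E_m}|Tg_{b,m}|^r\Big)^{1/r}
\]
satisfies, for every $i$,
\[
\|H\,|Y_i\|^r\lesssim\sum_{a,b\in\Nz}(a+b+1)^d\,2^{-r(a+b)/2}\lesssim1.
\]
We now fix strictly positive functions $G_i$, with $\|G_i\,|Y_i\|\lesssim1$, such that $G_i\ge H$ and $G_i\ge G_{I,i}$ for all $I\ni i$.

\emph{Step 4}: We show that, for every $v\in\Z^d$,
\begin{equation}\label{hedberg}
|Tf|\lesssim\max_i2^{v_i}G_i\qquad\text{a.e.\ on }\{\theta\cdot v\ge K\}.
\end{equation}
By inclusion and exclusion,
\[
f=f\chi_{\{u\ge v\}}+\sum_{I\ne\varnothing}(-1)^{|I|+1}f\chi_{S_I},\qquad S_I:=\{u_i<v_i\text{ for all }i\in I\}.
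\]
We know that $|Tf_{I,k}|\le2^{k_i}G_i$ for each $i\in I$, and we take the geometric mean of these bounds. By \eqref{countable}, summing over all $k\in\Z^I$ with $k_i<v_i$ for $i\in I$,
\[
|T(f\chi_{S_I})|^r\le\sum_k\prod_{i\in I}(2^{k_i}G_i)^{r/|I|}\lesssim\prod_{i\in I}(2^{v_i}G_i)^{r/|I|}\le\max_i(2^{v_i}G_i)^r.
\]
For the remaining term let $a:=\max_iv_i$. We may assume $a\ge1$, since otherwise the set in \eqref{hedberg} is empty. For $b\in\Nz$ put $m(b):=(\max\{v_i,-b\})_i\in[-b,a]^d$. The part of $f\chi_{\{u\ge v\}}$ on which $\min_iu_i=-b$ is exactly $g_{b,m(b)}$. Moreover $\{\theta\cdot v\ge K\}\subset E_{m(b)}$, because $m(b)\ge v$. So on $\{\theta\cdot v\ge K\}$ we get from \eqref{countable}
\[
|T(f\chi_{\{u\ge v\}})|^r\le\sum_{b\in\Nz}|Tg_{b,m(b)}|^r\le(2^aH)^r\le\max_i(2^{v_i}G_i)^r.
\]
This proves \eqref{hedberg}.

The functions $G_i$ do not depend on $v$, and $\Z^d$ is countable. We can therefore choose $v$ according to the point. With $G:=\prod_iG_i^{\theta_i}$, take $v_i:=\lceil K+\log_2(G/G_i)\rceil$. Then $\theta\cdot v\ge K$ and $2^{v_i}G_i\le2^{K+1}G$, and \eqref{goal} follows.

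\emph{Step 5}: Assume (ii). The constant choice $\theta=e_i$ shows that $T:X_i\to Y_i$ is bounded. If $\sigma(D,E)\ge\delta$, let $\theta=(1-t)e_i+te_k$ with $t=\min\{1,\sigma(\cdot,D)/\delta\}$. Then $\theta=e_i$ on $D$, $\theta=e_k$ on $E$, and $[\theta]\le2\log(e/\delta)$. Hence
\[
\|\chi_ET(\chi_Df)\,|Y_k\|\le\|T(\chi_Df)\,|Y_\theta\|\le c\,(e/\delta)^{2c}\|f\,|X_i\|.\qedhere
\]
\end{proof}

\begin{remark}
For constant $\theta$ the product is due to Calder\'on \cite{Cal64}. The use of random signs in Step 2 goes back to the interpolation method of Gustavsson and Peetre \cite{GP77}, see also Nilsson \cite{Nil85}. The pointwise optimization closing Step 4 is in the spirit of Hedberg \cite{Hed72}.
\end{remark}

Next we identify the products in which we are interested. Let $A_i=A^{\w^i}_{p_i,q_i}$, $i=1,\dots,d$, be spaces with constant exponents, either all of type $B$ or all of type $F$. For $\theta:\Rn\to\Delta$ with $[\theta]<\infty$ we define $A_\theta:=A^{\w}_{\px,\qx}$ by
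\begin{equation}\label{Atheta}
\frac1{p(x)}=\sum_i\frac{\theta_i(x)}{p_i},\qquad\frac1{q(x)}=\sum_i\frac{\theta_i(x)}{q_i},\qquad w_j(x)=\prod_iw^i_j(x)^{\theta_i(x)}.
\end{equation}
The sequence $\w$ is admissible. Indeed, $|\log w^i_j(y)|\lesssim\log(e\tau_j(y))$, and the inequality $\tau_j(y)\le2^j|x-y|/\sigma(x,y)$ gives
\[
|\theta(x)-\theta(y)|_1\log(e\tau_j(y))\le[\theta]+2\log(1+2^j|x-y|).
\]

\begin{lemma}\label{lem:product}
If $X_i$ is the lattice of $A_i$, then $X_\theta$ is the lattice of $A_\theta$. Likewise, if $X_i=L_{p_i}$ then $X_\theta=L_\px$. The equivalence constants do not depend on $\theta$.
\end{lemma}

\begin{proof}
Consider pairs of sequences of positive functions $(\mu_j)_j$, $(\omega_j)_j$ with $\sum_j\mu_j\le1$ and $\int\omega_j\le1$ for each $j$. We require that $\mu_j$ be independent of $x$ in the $B$ case, and that $\omega_j$ be independent of $j$ in the $F$ case. Up to constants depending only on lower bounds for $p$ and $q$, the unit ball of the lattice of $A^{\w}_{\px,\qx}$ consists of those $g$ for which
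\begin{equation}\label{ball}
|g_j|\le w_j^{-1}\mu_j^{1/\qx}\omega_j^{1/\px}
\end{equation}
for some such pair. That \eqref{ball} is sufficient is clear from the definitions. For the necessity in the $B$ case, take $\mu_j$ slightly above the infimum in \eqref{Bmod} for $w_jg_j$, and $\omega_j=(w_j|g_j|\mu_j^{-1/q})^p\chi_{\{p<\infty\}}$. In the $F$ case take $\omega_j=G^p$ and $\mu_j=(w_j|g_j|/G)^q$, where $G(x)=\|(w_j(x)g_j(x))_j\,|\ell_{q(x)}\|$. In both cases add small positive terms and normalize.

The right-hand side of \eqref{ball} equals $\prod_i\big((w^i_j)^{-1}\mu_j^{1/q_i}\omega_j^{1/p_i}\big)^{\theta_i}$, which gives one inclusion. For the other, note that the $d$ pairs belonging to $d$ given factors can all be replaced by their arithmetic mean, at the cost of a constant. The statement on $L_\px$ is the case of a single index $j$.
\end{proof}

\begin{corollary}\label{cor:lebesgue}
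Let $0<p_1\le p_2\le\infty$ and let $T$ be sublinear and bounded on $L_{p_1}$ and on $L_{p_2}$. Assume that, for some $N$,
\[
\|\chi_ET(\chi_Df)\,|L_{p_2}\|\lesssim\delta^{-N}\|f\,|L_{p_1}\|\qquad\text{whenever }\dist(D,E)\ge\delta,\ \ 0<\delta\le1.
\]
Then $T$ is bounded on $L_\px$ for every $p\in\PPlog$ with $p_1\le p\le p_2$.
\end{corollary}

\begin{proof}
Since $\sigma(D,E)\le\dist(D,E)$, only the estimate from $L_{p_2}$ to $L_{p_1}$ is missing for pseudolocality. It follows from H\"older's inequality on the bounded set provided by \eqref{onebounded}.
\end{proof}

\begin{example}
The maximal function of $\chi_Df$ is at most $c\,\delta^{-n/p_1}\|f\,|L_{p_1}\|$ on $E$. Taking $p_1=p^->1$ and $p_2=\infty$, we recover the boundedness of the maximal operator on $L_\px$ for $p\in\PPlog$ (\cite[Theorem~4.3.8]{DHHR11}).
\end{example}

\section{Transference}\label{sec:transf}

Let $A_1,\dots,A_d$ be as in \eqref{Atheta}, and let $\tA_1,\dots,\tA_d$ be a second family of this kind. One family may be of type $B$ and the other of type $F$. We denote their lattices by $X_i,\widetilde X_i$ and their sequence spaces by $\fa_i,\tilde\fa_i$. The variable products of the latter are $\fa_\theta,\tilde\fa_\theta$.

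\begin{definition}\label{def:pl}
A linear map $T:\sum_iA_i\to\cS'$ is \emph{pseudolocal} if there are $c,N>0$ with the following property. For all $i,k$, all $0<\delta\le1$, all $f\in A_i$ and all open sets $U$ with $\sigma(U,\supp f)\ge\delta$, there is $g\in\tA_k$ such that
\[
g=Tf\ \text{ on }U\qquad\text{and}\qquad\|g\,|\tA_k\|\le c\,\delta^{-N}\|f\,|A_i\|.
\]
\end{definition}

This condition involves constant exponents only, and the size of $N$ does not matter.

\begin{theorem}\label{thm:main}
For a linear map $T:\sum_iA_i\to\cS'$ the following are equivalent.
\begin{enumerate}
\item[(i)] $T:A_i\to\tA_i$ is bounded for $i=1,\dots,d$, and $T$ is pseudolocal.
\item[(ii)] $T:A_i\to\tA_i$ is bounded for $i=1,\dots,d$, and $\cL T\cR$ is pseudolocal from $(\fa_i)_i$ to $(\widetilde X_i)_i$ in the sense of Definition~\ref{def:pl-lattice}.
\item[(iii)] There is $c>0$ such that, for all $\theta:\Rn\to\Delta$ with $[\theta]<\infty$ and all $f\in A_\theta$,
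\[
\|Tf\,|\tA_\theta\|\le c\,e^{c[\theta]}\,\|f\,|A_\theta\|.
\]
\end{enumerate}
The constant in {\rm(iii)} depends on $T$ only through the constants in {\rm(i)} or {\rm(ii)}.
\end{theorem}

\begin{proof}
The exponent $N$ may change from line to line.

\emph{Step 1}: We show that
\begin{equation}\label{coeff}
\|\cC f\,|\fa_\theta\|\le c\,e^{c[\theta]}\|f\,|A_\theta\|.
\end{equation}
For $r$ small and $R$ large consider the $r$-sublinear operator
\[
Vg:=\Big(\big(\eta_{j,R}*|g_j|^r(x_{j\nu})\big)^{1/r}\Big)_{j,\nu}.
\]
The values of $\eta_{j,R}*|g_j|^r$ on a cube of side $2^{-j}$ are comparable, so $V:X_i\to\fa_i$ is bounded by \eqref{etabound}. If $\sigma(x,y)\ge\delta$ and $R\ge2M+n$, then
\[
\eta_{j,R}(x-y)\le2^{jn}\big(\delta2^j\jb{x}\jb{y}\big)^{-R}\le\delta^{-R}\tau_j(x)^{-M}\tau_j(y)^{-M}.
\]
By \eqref{crude}, the entries of $\chi_EV(\chi_Dg)$ are then at most $c\,\delta^{-R/r}\tau_j(x_{j\nu})^{-M}\|g\,|X_i\|$ when $\sigma(D,E)\ge\delta$. So $V$ is pseudolocal. Since $|\cC f|\lesssim V\cL f$ by \eqref{rtrick}, Theorem~\ref{thm:lattice} and Lemma~\ref{lem:product} give \eqref{coeff}. In particular every $f=\cR\cC f\in A_\theta$ lies in $\sum_iA_i$, so that (iii) makes sense.

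\emph{Step 2}: We prove that (i) implies (ii). Let $\sigma(D,E)\ge\delta$, $\lambda=\chi_D\lambda$ and $\|\lambda\,|\fa_i\|\le1$. Using \eqref{crude}, write $\cR\lambda=f'+f''$ as in Lemma~\ref{lem:tails}(ii), with $\delta/3$ in place of $\delta$. By \eqref{embed}, $\|f''\,|A_l\|\lesssim\delta^{-N}$ for all $l$. Hence
\[
\|Tf''\,|\tA_k\|\lesssim\delta^{-N}\qquad\text{and}\qquad\|f'\,|A_i\|\lesssim\delta^{-N}.
\]
Apply Definition~\ref{def:pl} to $f'$ and $U=\{\sigma(\cdot,E)<\delta/3\}$. We get $Tf'=g+h$, where $\|g\,|\tA_k\|\lesssim\delta^{-N}$ and $h=0$ on $U$. Also $\|Tf'\,|\tA_i\|\lesssim\delta^{-N}$, so \eqref{embed} gives $|\langle h,\phi\rangle|\lesssim\delta^{-N}\|\phi\|_{(M)}$. Now Lemma~\ref{lem:tails}(i) yields $\|\chi_E\cL h\,|\widetilde X_k\|\lesssim\delta^{-N}$. Adding the contributions of $Tf''$, $g$ and $h$, we obtain $\|\chi_E\cL T\cR\lambda\,|\widetilde X_k\|\lesssim\delta^{-N}$.

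\emph{Step 3}: We prove that (ii) implies (iii). The operator $\cL T\cR:\fa_i\to\widetilde X_i$ is bounded for each $i$. By Theorem~\ref{thm:lattice} it maps $\fa_\theta$ into $\widetilde X_\theta$ with norm at most $c\,e^{c[\theta]}$. As $\cL Tf=(\cL T\cR)\,\cC f$, the claim follows from \eqref{coeff} and Lemma~\ref{lem:product}.

\emph{Step 4}: We prove that (iii) implies (i). Boundedness follows by taking $\theta=e_i$. Let $\|f\,|A_i\|\le1$, $D=\supp f$ and $\sigma(U,D)\ge\delta$. Put
\[
\theta=(1-t)e_i+te_k,\qquad t=\min\big\{1,\ (4\sigma(\cdot,D)/\delta-1)_+\big\},
\]
so that $[\theta]\le2\log(4e/\delta)$. We have $\|\chi_{\{t=0\}}\cL f\,|X_\theta\|\le1$. By Lemma~\ref{lem:tails}(i), $\chi_{\{t>0\}}\cL f$ has quasi-norm $\lesssim\delta^{-N}$ in every $X_l$, hence in $X_\theta$. Thus $\|f\,|A_\theta\|\lesssim\delta^{-N}$. By (iii) and \eqref{coeff}, $\lambda:=\cC Tf$ satisfies $\|\lambda\,|\tilde\fa_\theta\|\lesssim\delta^{-N}$. Write
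\[
Tf=\cR(\chi_{\{t=1\}}\lambda)+\cR(\chi_{\{t<1\}}\lambda).
\]
The first term has quasi-norm $\lesssim\delta^{-N}$ in $\tA_k$. For the second, recall that $\tilde\fa_\theta\hookrightarrow\sum_l\tilde\fa_l$ and that $\sigma(\cdot,D)<\delta/2$ on $\{t<1\}$. By \eqref{crude} and Lemma~\ref{lem:tails}(ii) with $\delta/4$, this term agrees on $U$ with a Schwartz function of quasi-norm $\lesssim\delta^{-N}$ in $\tA_k$.
\end{proof}

The hypotheses of the classical theorems are typically linear inequalities in $s$, $1/p$ and $1/q$. The next statement is adapted to this situation.

\begin{corollary}\label{cor:polytope}
Let $T$ be bounded from $A^{s_i}_{p_i,q_i}$ to $\tA^{\tilde s_i}_{\tilde p_i,\tilde q_i}$ for $i=1,\dots,d$, and pseudolocal. Let $P\subset\R^6$ be the convex hull of the points $z_i=(s_i,1/p_i,1/q_i,\tilde s_i,1/\tilde p_i,1/\tilde q_i)$. If the function $z=(s,1/p,1/q,\tilde s,1/\tilde p,1/\tilde q)$ belongs to $C^{\log}$ and takes its values in $P$, then
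\[
T:A^{\sx}_{\px,\qx}\longrightarrow\tA^{\tilde s(\cdot)}_{\tilde p(\cdot),\tilde q(\cdot)}\quad\text{is bounded.}
\]
\end{corollary}

\begin{proof}
Triangulate $P$ using only points $z_i$ as vertices. The barycentric coordinates give a continuous piecewise affine, hence Lipschitz, map $\beta:P\to\Delta$ with $\sum_i\beta_i(y)z_i=y$. Apply Theorem~\ref{thm:main} with $\theta=\beta\circ z$.
\end{proof}

\begin{remark}
The function $z$ may touch the boundary of $P$ or stay on it. If $\supp Tf\subset\supp f$, then Definition~\ref{def:pl} holds with $g=0$. So for embeddings, pointwise multipliers and differential operators only the constant exponent bounds have to be checked.
\end{remark}

\section{Fourier multipliers}\label{sec:mult}

Take $\Theta_0\in\cS$ with $\Theta_0(\xi)=1$ for $|\xi|\le2$ and $\Theta_0(\xi)=0$ for $|\xi|\ge4$, and let $\Theta:=\Theta_0-\Theta_0(8\,\cdot)$. For $\kappa>0$ and $2\le u<\infty$ put
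\[
\|m\,|h^\kappa_u\|:=\|\Theta_0m\,|H^\kappa_u\|+\sup_{j\in\N}\|\Theta\,m(2^j\cdot)\,|H^\kappa_u\|,
\]
where $H^\kappa_u$ is the Bessel potential space. The class used in \cite{AC16} is $h^\kappa_2$. Given $s,p,q$, we define
\begin{gather*}
\gamma(a,b):=\max\Big\{\frac1u,\ a-\frac12,\ \frac12-b,\ a-b\Big\},\\
\kappa_B:=\sup_{x,y\in\Rn}\Big\{s(y)-s(x)+n\,\gamma\Big(\frac1{p(x)},\frac1{p(y)}\Big)\Big\},\\
\kappa_F:=\max\Big\{\kappa_B,\ \sup_{x\in\Rn}\Big|\frac n{q(x)}-\frac n2\Big|\Big\}.
\end{gather*}

\begin{theorem}\label{thm:mult}
Let $s\in C^{\log}$, $p,q\in\PPlog$, $2\le u<\infty$ and $A=A^{\sx}_{\px,\qx}$. Let $\kappa_A$ be $\kappa_B$ or $\kappa_F$, according to the type of $A$.
\begin{enumerate}
\item[(i)] If $\kappa>\kappa_A$, then there is $c>0$ such that
\begin{equation}\label{mult}
\|T_mf\,|A\|\le c\,\|m\,|h^\kappa_u\|\,\|f\,|A\|
\end{equation}
for all $f\in A$ and all $m\in C^\infty$ whose derivatives grow at most polynomially, and also for all $f\in\cS$ and all $m\in h^\kappa_u$.
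\item[(ii)] If $0<\kappa<\kappa_A$, then there is no $c$ such that \eqref{mult} holds for all $f\in\cS$ and $m\in C_c^\infty$.
\end{enumerate}
\end{theorem}

The constant exponent input is the following consequence of \cite[Theorem~1.1]{Park22}, which extends results of Calder\'on and Torchinsky \cite{CT77} and of Triebel. Let $0<p,q<\infty$ or $p=q=\infty$, let $2\le u<\infty$, and let $\kappa>n\max\{\frac1u,|\frac1p-\frac12|,|\frac1q-\frac12|\}$. If $f_j$ has spectrum in $\{|\xi|\le2^{j+1}\}$, then
\begin{equation}\label{park}
\|(T_{m_j}f_j)_j\,|L_p(\ell_q)\|\lesssim\sup_j\|m_j(2^j\cdot)\,|H^\kappa_u\|\ \|(f_j)_j\,|L_p(\ell_q)\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mult}{\rm(i)}]
Since $\kappa>n/u$, any $m\in h^\kappa_u$ is a bounded pointwise limit of functions in $C_c^\infty$ with norms $\lesssim\|m\,|h^\kappa_u\|$. For $f\in\cS$ the corresponding functions $\varphi_j*T_mf$ converge pointwise. By Fatou's lemma it is therefore enough to treat smooth $m$ as in the statement. Let $\|m\,|h^\kappa_u\|=1$.

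\emph{Step 1}: Choice of the constant exponents. Cover the range of $(s,1/p,1/q)$ by finitely many small closed boxes which meet it. We take them in $\R\times[0,\infty)^2$ in the $B$ case and in $\R\times(0,\infty)^2$ in the $F$ case. Let $(s_i,1/p_i,1/q_i)$, $i=1,\dots,d$, be all their corners. If the boxes are small enough, then
\begin{equation}\label{corners}
\kappa>s_k-s_i+n\gamma(1/p_i,1/p_k)\qquad\text{for all }i,k,
\end{equation}
and in the $F$ case also $\kappa>n|1/q_i-1/2|$. For $i=k$ we get
\begin{equation}\label{diagonal}
\kappa>n\max\{1/u,\ |1/p_i-1/2|\}.
\end{equation}
Thus $T_m$ is bounded on each $A_i=A^{s_i}_{p_i,q_i}$ by \eqref{park}. (In the $B$ case apply it to one $j$ at a time, with $q=p$.) In view of Theorem~\ref{thm:main} and Corollary~\ref{cor:polytope}, it remains to show that $\cL T_m\cR$ is pseudolocal.

\emph{Step 2}: Reduction to convolutions on $\Zn$. We have
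\begin{equation}\label{matrix}
\varphi_j*T_m\cR\lambda(x)=\sum_{|l-j|\le1}\sum_\nu\lambda_{l\nu}K_{jl}(2^lx-\nu),\qquad\widehat K_{jl}=(m\hat\varphi_j\hat\psi_l)(2^l\cdot).
\end{equation}
The functions $\widehat K_{jl}$ are supported in $\{|\xi|\le2\}$ and bounded in $H^\kappa_u$. Fix $j,l$ and write $x=2^{-l}(t+\mu)$ with $t\in[0,1)^n$ and $\mu\in\Zn$. For fixed $t$, the inner sum in \eqref{matrix} is a convolution on $\Zn$. Its symbol on $[-\pi,\pi]^n$ is $e^{it\cdot\xi}\widehat K_{jl}(\xi)$, which is bounded in $H^\kappa_u(\mathbb T^n)$ uniformly in $j,l,t$. By the Littlewood--Paley decomposition of this symbol, the kernel is a sum $\sum_{L\in\Nz}K^L$, where $K^L$ is supported in $\{|\mu|\le2^{L+1}\}$ and has a symbol of $L_u(\mathbb T^n)$ norm $\lesssim2^{-L\kappa}$. The inequalities of Hausdorff--Young and H\"older give
\begin{equation}\label{HY}
\|K^L*g\,|\ell_{1/b'}\|\lesssim2^{-L\kappa}\|g\,|\ell_{1/a'}\|\qquad\text{if }\ b'\le\tfrac12\le a',\ \ a'-b'=\tfrac1u.
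\end{equation}

\emph{Step 3}: Pseudolocality. Let $\sigma(D,E)\ge\delta$, $\lambda=\chi_D\lambda$ and $\|\lambda\,|\fa_i\|\le1$. Put $a=1/p_i$, $b=1/p_k$ and $h=2^{L-l}$. The piece $K^L$ only connects points $x\in E$ and $x_{l\nu}\in D$ for which
\[
\delta\jb{x}\jb{x_{l\nu}}\le|x-x_{l\nu}|\le2h.
\]
Hence it contributes only if $h\ge\delta/2$. For fixed $t$, the numbers $n_D$ and $n_E$ of the indices $\nu$ and $\mu$ involved are both $\lesssim(2^lh/\delta)^n$. By \eqref{onebounded}, one of them is also $\lesssim(2^l/\delta)^n$.

If this is $n_E$, we use \eqref{HY} with $a'=\frac12+\min\{(a-\frac12)_+,\frac1u\}$, and set $\beta:=(a'-a)_+=(\frac12-a)_+$. If it is $n_D$, we use \eqref{HY} with $b'=\frac12-\min\{(\frac12-b)_+,\frac1u\}$, and set $\beta:=(b-b')_+=(b-\frac12)_+$. In both cases $n\beta<\kappa$ by \eqref{diagonal}, and
\begin{align*}
a-b+(a'-a)_++(b-b')_+&=\max\{a,a'\}-\min\{b,b'\}\\
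&=\max\big\{\tfrac1u,\ (a-\tfrac12)_++(\tfrac12-b)_+\big\}=\gamma(a,b).
\end{align*}
Now $\|(\lambda_{l\nu})_\nu\,|\ell_{1/a}\|\le2^{-l(s_i-na)}$. We apply H\"older's inequality on both sides of \eqref{HY} and integrate in $t$. This bounds the contribution of $K^L$ to $2^{js_k}\|\chi_E\,\varphi_j*T_m\cR\lambda\,|L_{p_k}\|$ by a constant times
\[
2^{l(s_k-nb)}\,n_E^{(b-b')_+}\,2^{-L\kappa}\,n_D^{(a'-a)_+}\,2^{-l(s_i-na)}\lesssim\delta^{-N}\,2^{l(s_k-s_i+n\gamma(a,b)-\kappa)}\,h^{n\beta-\kappa}.
\]
Summing over the dyadic numbers $h\ge\delta/2$ and using \eqref{corners}, we find $\varepsilon>0$ and a larger $N$ with
\[
2^{js_k}\|\chi_E\,\varphi_j*T_m\cR\lambda\,|L_{p_k}\|\lesssim\delta^{-N}2^{-j\varepsilon}.
\]
Summing $r$-th powers over $j$ gives $\|\chi_E\cL T_m\cR\lambda\,|X_k\|\lesssim\delta^{-N}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}{\rm(ii)}]
We assume \eqref{mult} for $f\in\cS$ and $m\in C_c^\infty$, and show that $\kappa\ge\kappa_A$.

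\emph{Step 1}: Test functions. Let $V:=B(e_1,\frac1{10})$. We may assume that $\hat\varphi=1$ on $V$ and $\supp\hat\varphi\subset\{\frac{11}{20}\le|\xi|\le\frac95\}$. If $R=2^j$ is large and $g$ has spectrum in $RV$, then $\varphi_j*g=g$ and $\varphi_l*g=0$ for $l\neq j$. So $\|g\,|A\|=\|R^{\sx}g\,|L_\px\|$.

Fix $\omega\in C_c^\infty(V)$ equal to $1$ on $B(e_1,\frac1{20})$, and $0\ne\phi\in\cS$ with spectrum in that ball. For $0\le\rho<1$ and $0<\varepsilon\le1$ put
\begin{equation}\label{chirp}
\phi_R:=\phi(R\,\cdot),\qquad m^\pm_R(\xi):=\omega(\xi/R)\,e^{\pm i\varepsilon R^{-1-\rho}|\xi|^2},\qquad W_R:=T_{m^+_R}\phi_R.
\end{equation}
Then $T_{m^-_R}W_R=\phi_R$. The present proof uses $\rho=0$; the other values are needed in Section~\ref{sec:pdo}.

With constants depending on $\varepsilon$, the dispersive estimate for the Schr\"odinger group gives $|W_R|\lesssim R^{-n(1-\rho)/2}$. Integration by parts gives $|W_R(z)|\lesssim(R|z|)^{-N}$ for $|z|\ge5\varepsilon R^{-\rho}$ and every $N$. Since $\|W_R\,|L_2\|\approx R^{-n/2}$, it follows that $|W_R|\gtrsim R^{-n(1-\rho)/2}$ on a subset of $B(0,5\varepsilon R^{-\rho})$ of measure $\gtrsim R^{-n\rho}$. By the continuity of the exponents,
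\begin{equation}\label{testnorms}
\begin{aligned}
\|\phi_R(\cdot-x)\,|A\|&=R^{s(x)-n/p(x)+o(1)},\\
\|W_R(\cdot-x)\,|A\|&=R^{s(x)-n(1-\rho)/2-n\rho/p(x)+o(1)},
\end{aligned}
\end{equation}
where $o(1)$ refers to letting first $R\to\infty$ and then $\varepsilon\to0$.

\emph{Step 2}: We show that $\kappa\ge\kappa_B$. Let $\rho=0$, fix $x,y\in\Rn$, and put $e(\xi):=e^{-i(y-x)\cdot\xi}$. The multipliers $e\,\omega(\cdot/R)$, $e\,m_R^+$ and $e\,m_R^-$ have norm $\lesssim R^\kappa$ in $h^\kappa_u$. They act, respectively, as
\[
\phi_R(\cdot-x)\mapsto\phi_R(\cdot-y),\quad\phi_R(\cdot-x)\mapsto W_R(\cdot-y),\quad W_R(\cdot-x)\mapsto\phi_R(\cdot-y).
\]
From \eqref{mult} and \eqref{testnorms} we get
\[
\kappa\ge s(y)-s(x)+n\max\Big\{\frac1{p(x)}-\frac1{p(y)},\ \frac1{p(x)}-\frac12,\ \frac12-\frac1{p(y)}\Big\}.
\]
Next take $\zeta\in C_c^\infty(B(0,\varepsilon))$ with $\int\zeta\ne0$, and let $f$ be the image of $z\mapsto e^{iRz_1}\zeta(z-x)$ under $T_{\omega(\cdot/R)}$. Then $|f|\lesssim1$, and $|f(z)|\lesssim(R|z-x|)^{-N}$ for $|z-x|\ge2\varepsilon$. Hence $\|f\,|A\|\le R^{s(x)+o(1)}$. The multiplier $m=\omega(\cdot-(R-1)e_1)$ has norm $\lesssim R^{\kappa-n/u}$. For large $R$, $|T_mf|$ is the modulus of a non-zero real analytic function which does not depend on $R$. Looking at a small ball around $y$, we see that $\|T_mf\,|A\|\ge R^{s(y)+o(1)}$. Therefore $\kappa\ge s(y)-s(x)+n/u$.

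\emph{Step 3}: In the $F$ case it remains to show that $\kappa\ge n|1/q(z)-1/2|$ for each $z\in\Rn$. We first freeze the exponents. Let $s_0,p_0,q_0$ be their values at $z$. Take $m_0\in C_c^\infty(V)$, put $m_l=m_0(2^{-l}\cdot)$, and let $f_l\in\cS$ have spectrum in $2^lV$, for $l=1,\dots,L$. For large $J$ we apply \eqref{mult} to
\[
m=\sum_{l=1}^Lm_{l+J},\qquad f=2^{Jn/p_0}\sum_{l=1}^L2^{-(l+J)s_0}f_l(2^J(\cdot-z)).
\]
After the substitution $x=z+2^{-J}t$, the modular which defines $\|f\,|A\|$ becomes
\[
\int\Big(2^{J(s(x)-s_0+n/p_0-n/p(x))}\,\big\|\big(2^{l(s(x)-s_0)}f_l(t)\big)_l\,|\ell_{q(x)}\big\|\Big)^{p(x)}dt.
\]
For $|t|\le2^{J/2}$ the first factor is $\approx1$ by $\log$-H\"older continuity. The integral over $|t|>2^{J/2}$ tends to $0$ as $J\to\infty$, because $f_l\in\cS$. The same holds for constant multiples of $f$. By dominated convergence, the upper and lower limits of $\|f\,|A\|$ are thus comparable to $\|(f_l)_l\,|L_{p_0}(\ell_{q_0})\|$. Treating $T_mf$ in the same way, we obtain
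\begin{equation}\label{frozen}
\|(T_{m_l}f_l)_{l\le L}\,|L_{p_0}(\ell_{q_0})\|\lesssim\|m_0\,|H^\kappa_u\|\ \|(f_l)_{l\le L}\,|L_{p_0}(\ell_{q_0})\|,
\end{equation}
with a constant independent of $L$, $m_0$ and $(f_l)_l$.

\emph{Step 4}: Let $g\in\cS$ have spectrum in $V$, let $M\in\N$, and put
\[
f_l(x):=\sum_{\nu\in\Zn,\ M\nu\in[0,2^l]^n}g(2^lx-M\nu),\qquad P_M:=\sum_{\nu\in\Zn}g(\cdot-M\nu).
\]
Then $|f_l(x)|\lesssim\jb{x}^{-N}$ uniformly in $l$, and $f_l(x)-\chi_{[0,1]^n}(x)P_M(2^lx)\to0$ a.e.\ as $l\to\infty$. The map $x\mapsto2x$ is ergodic on $\Rn/M\Zn$. By Birkhoff's theorem and dominated convergence,
\[
\lim_{L\to\infty}L^{-1/q_0}\|(f_l)_{l\le L}\,|L_{p_0}(\ell_{q_0})\|=\Big(M^{-n}\int_{[-M/2,M/2]^n}|P_M|^{q_0}dx\Big)^{1/q_0}.
\]
The functions $T_{m_l}f_l$ are built in the same way from $T_{m_0}g$. We insert both limits in \eqref{frozen}, cancel the factor $M^{-n/q_0}$ and let $M\to\infty$. This yields
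\[
\|T_{m_0}g\,|L_{q_0}\|\lesssim\|m_0\,|H^\kappa_u\|\,\|g\,|L_{q_0}\|.
\]
Finally take $m_0=m_R^+(R\,\cdot)$ with $g=\phi$, and $m_0=m^-_R(R\,\cdot)$ with $g=W_R(\cdot/R)$. We have $\|m_0\,|H^\kappa_u\|\lesssim R^\kappa$, and $\|W_R(\cdot/R)\,|L_{q_0}\|\approx R^{n/q_0-n/2}$ by Step 1. Hence $\kappa\ge n|1/q_0-1/2|$.
\end{proof}

\begin{remark}
For $u=2$ the sufficient conditions in \cite{AC16}, which improve those of \cite{Noi14}, are
\[
\kappa>\alpha+\frac n{p^-}+\frac n2+c_{\log}(1/q)\qquad\text{and}\qquad\kappa>\alpha+\frac n{\min\{p^-,q^-\}}+\frac n2
\]
in the $B$ and $F$ cases, respectively. Here $c_{\log}$ is the local $\log$-H\"older constant. Theorem~\ref{thm:mult} shows that no such constant affects the threshold, and that in the $B$ case $q$ plays no role. On the other hand, \cite{AC16} allows all admissible weights, and in particular needs no condition on $s$ at infinity. We do not decide the borderline case $\kappa=\kappa_A$. That a vector-valued inequality like \eqref{frozen} forces an $L_{q_0}$ condition is a phenomenon studied by Christ and Seeger \cite{CS06}.
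\end{remark}

On Lebesgue spaces we can also admit a singularity of $m$ at the origin, as in H\"ormander's original theorem.

\begin{corollary}\label{cor:hormander}
Let $p\in\PPlog$ with $1<p^-\le p^+<\infty$, and let $2\le u<\infty$. The inequality
\[
\|T_mf\,|L_\px\|\lesssim\sup_{j\in\Z}\|\Theta\,m(2^j\cdot)\,|H^\kappa_u\|\ \|f\,|L_\px\|,\qquad m\in L_\infty,\ f\in\cS,
\]
holds if $\kappa>n\gamma(1/p^-,1/p^+)$ and fails if $0<\kappa<n\gamma(1/p^-,1/p^+)$.
\end{corollary}

\begin{proof}
We have $L_\px=F^0_{\px,2}$ by \cite{DHR09}, and for this space $\kappa_F=n\gamma(1/p^-,1/p^+)$. The counterexamples above vanish near the origin, so they give the negative part. For the positive part, Theorem~\ref{thm:mult} applies to $(1-\Theta_0)m$. The operator $T_{\Theta_0}T_m$ is bounded on $L_{p^-}$ and $L_{p^+}$ by the classical theorem (\cite{CT77}, \cite[Theorem~A]{Park22}). It also maps $L_{p^-}$ into $L_{p^+}$, by Young's inequality. So Corollary~\ref{cor:lebesgue} applies to it.
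\end{proof}

For $u=2$ the threshold is $n\max\{\frac12,\frac1{p^-}-\frac1{p^+}\}$. Thus H\"ormander's theorem holds on $L_\px$ for all $\kappa>n/2$ if and only if $\frac1{p^-}-\frac1{p^+}\le\frac12$, however smooth $p$ may be. Positive results on $L_\px$ can also be approached by combining sparse bounds for multipliers \cite{BRS24} with limited range extrapolation \cite{CW17}.

\section{Pseudo-differential operators}\label{sec:pdo}

A symbol $a$ belongs to $S^\mu_{\rho,\rho}$ if $|D_\xi^\beta D_x^{\beta'}a(x,\xi)|\lesssim\jb{\xi}^{\mu-\rho|\beta|+\rho|\beta'|}$ for all $\beta,\beta'$. Let $0<\rho<1$. Then $a(x,D)$ acts on $\cS'$. For constant exponents with $s-t\ge\mu+n(1-\rho)|1/p-1/2|$, it maps
\begin{equation}\label{classicalpdo}
B^s_{p,q}\to B^t_{p,q}\quad(0<p,q\le\infty)\qquad\text{and}\qquad F^s_{p,2}\to F^t_{p,2}\quad(0<p<\infty).
\end{equation}
This is due to Fefferman \cite{Fef73} for $L_p$, to P\"aiv\"arinta and Somersalo \cite{PS88} for local Hardy spaces, and to Park \cite{Park18} in the generality stated.

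\begin{theorem}\label{thm:pdo}
Let $0<\rho<1$, $\mu\in\R$, $s,t\in C^{\log}$ and $p,q\in\PPlog$, with $q\equiv2$ in the $F$ case. Then $a(x,D):A^{\sx}_{\px,\qx}\to A^{t(\cdot)}_{\px,\qx}$ is bounded for every $a\in S^\mu_{\rho,\rho}$ if and only if
\begin{equation}\label{loss}
s(x)-t(x)\ge\mu+n(1-\rho)\Big|\frac1{p(x)}-\frac12\Big|\qquad\text{for all }x\in\Rn.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1}: We show that $T=a(x,D)$ is pseudolocal for any two families of spaces. Since $\rho>0$, integration by parts shows that its kernel $K$ is smooth off the diagonal and that, for all $\beta,\beta'$ and all sufficiently large $N$,
\[
|D_x^\beta D_y^{\beta'}K(x,y)|\lesssim|x-y|^{-N},\qquad x\ne y.
\]
Let $\|f\,|A_i\|\le1$ and $\sigma(x,\supp f)>\delta/2$. With $\zeta_x$ as in \eqref{cutoff}, for $\delta/2$ in place of $\delta$,
\[
D^\beta Tf(x)=\big\langle f,(1-\zeta_x)D_x^\beta K(x,\cdot)\big\rangle.
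\]
On $\supp(1-\zeta_x)$ we have $\jb{x}+\jb{y}\lesssim|x-y|/\delta$. So \eqref{embed} gives $|D^\beta Tf(x)|\lesssim\delta^{-N}\jb{x}^{-R}$ for any $\beta$ and $R$, with $N$ depending on them. Let $\chi$ be the characteristic function of $\{\sigma(\cdot,\supp f)>3\delta/4\}$, mollified at scale $\delta/8$. Then $g=\chi\,Tf$ agrees with $Tf$ where $\sigma(\cdot,\supp f)\ge\delta$, and $\|g\,|\tA_k\|\lesssim\|g\|_{(M)}\lesssim\delta^{-N}$.

\emph{Step 2}: Sufficiency. Condition \eqref{loss} consists of two linear inequalities for $(s,t,1/p,1/q)$. They cut a convex polytope out of the smallest closed box containing the range of this function. At its vertices $T$ is bounded by \eqref{classicalpdo}. By Step 1, Corollary~\ref{cor:polytope} applies.

\emph{Step 3}: Necessity. With $m_R^\pm$ from \eqref{chirp}, the symbols $\sum_{j\ge2}2^{j\mu}m^\pm_{2^j}$ belong to $S^\mu_{\rho,\rho}$, and their terms have disjoint supports. The first maps $\phi_R(\cdot-x)$ to $R^\mu W_R(\cdot-x)$, and the second maps $W_R(\cdot-x)$ to $R^\mu\phi_R(\cdot-x)$. By \eqref{testnorms}, their boundedness gives $s(x)-t(x)\ge\mu\pm n(1-\rho)(1/p(x)-1/2)$.
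\end{proof}

For $L_\px$, Karlovich and Spitkovsky \cite{KS11} proved boundedness at the order $\mu=-n(1-\rho)$, for a wider class of exponents than $\PPlog$; see also \cite{GK14} for strongly singular convolutions. For $\log$-H\"older exponents, the choice $s=t=0$ in Theorem~\ref{thm:pdo} gives the exact range, including Fefferman's endpoint.

\begin{corollary}
Let $0<\rho<1$ and $p\in\PPlog$ with $1<p^-\le p^+<\infty$. All operators with symbols in $S^\mu_{\rho,\rho}$ are bounded on $L_\px$ if and only if
\[
\mu\le-n(1-\rho)\max\Big\{\frac1{p^-}-\frac12,\ \frac12-\frac1{p^+}\Big\}.
\]
\end{corollary}

\end{document}
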